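\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\proj}{\operatorname{proj}_{\mathcal K}}
\newcommand{\dK}{\operatorname{d}_{\mathcal K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Dyes}{\mathcal{D}_{\texttt{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\texttt{no}}}
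\newcommand{\Eval}{\mathsf{Eval}}

\title{Polylogarithmic Bounds for Testing $k$-Monotone Functions\\ in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the cost of testing $k$-monotonicity of $f\colon[n]^d\to[r]$, or of $f\colon\RR^d\to[r]$ under a product measure, grows with $k$. Boolean functions on the line can be tested with a number of queries independent of $k$. For every fixed $d\ge2$, the best testers known, due to Canonne-Grigorescu-Guo-Kumar-Wimmer (Theory of Computing 2019), essentially learn the function and use about $k^d$ queries. We show that for all fixed $d,r\ge2$ and every sufficiently small constant $\eps$, the query complexity is $(\log k)^{\Theta(1)}$. The upper bound is an exponential improvement. It is non-adaptive, and it estimates the distance to $k$-monotonicity within any additive constant. The lower bound holds for adaptive testers with two-sided error, and shows that the $k$-independent bound for the line already fails in the plane.

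We also show that this saving is unavailable to sample-based testers. They need $\Omega(\min\{n,rk/(\eps\sqrt d)\})^{d/2}$ samples whenever $k$ is at most a small multiple of $n\sqrt d$. This answers the open question of Black (RANDOM 2024).
\end{abstract}

\section{Introduction}

Let $f$ be a real-valued function on a poset. A chain $x_1\prec\cdots\prec x_m$ is \emph{alternating} for $f$ if $f(x_1)>f(x_2)<f(x_3)>\cdots$, and $f$ is \emph{$k$-monotone} if it has no alternating chain of $k+1$ points. The case $k=1$ is ordinary monotonicity. The Boolean functions computed by circuits with $t$ negation gates are $k$-monotone for $k=O(2^t)$, and this has been one motivation for learning and testing the class \cite{BCOST15,CGGKW19}. We review the literature in Section~\ref{sec:related}.

On the hypercube, Black \cite{Bla24} showed that testing from random samples is about as expensive as learning. For range size $r$, both take $\exp(\widetilde\Theta(\min\{rk\sqrt d/\eps,d\}))$ samples. This bound stops growing with $k$ because the hypercube has only $2^d$ points. On hypergrids $[n]^d$ and on $\RR^d$ there is no such ceiling, and the dependence on $k$ has not been understood for either samples or queries. Black asked whether the sample complexity approaches $n^{\Omega(d)}$ as $k$ or $r$ grows.

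For queries, only the line is well understood. There the Boolean problem amounts to testing unions of intervals, and $\mathrm{poly}(1/\eps)$ queries suffice for every $k$ \cite{BBBY12,CGGKW19}. The reason is that the number of alternations is a sum of local quantities, which can be estimated by sampling. In two or more dimensions it is a \emph{maximum} of such sums over all chains, and the best chain may be steered by features of $f$ at many scales. The best upper bounds in fixed dimension are $\widetilde O(k^d)$ \cite{CGGKW19}, and to our knowledge no lower bound growing with $k$ was known for two-sided error.

We determine the dependence on $k$ in both models, up to a polynomial. In every fixed dimension $d\ge2$ it is polylogarithmic for queries and polynomial for samples.

\subsection{Results}

We write $[n]=\{0,\dots,n-1\}$, logarithms are base $2$, and functions on $\RR^d$ are Borel. Given a measure $\mu$ on the domain, let $\dist(f,g)=\pr_{x\sim\mu}[f(x)\ne g(x)]$. For $f$ with range $[r]$, let $\dist_k(f)$ be the infimum of $\dist(f,g)$ over $k$-monotone $g$ with range $[r]$. The measure is uniform unless we say otherwise. We use the following terms.
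\begin{itemize}
\item An \emph{$\eps$-tester} accepts every $k$-monotone $f$, and rejects every $f$ with $\dist_k(f)\ge\eps$, in each case with probability at least $2/3$.
\item A \emph{query-based} algorithm evaluates $f$ at points of its choice. It is \emph{non-adaptive} if it chooses them all before seeing any value.
\item A \emph{sample-based} algorithm sees only pairs $(x,f(x))$ for independent $x\sim\mu$.
\end{itemize}

\subsubsection{Query-Based Testing in Product Spaces}

Our main result, proved in Section~\ref{sec:ub}, estimates the distance to $k$-monotonicity. In particular it gives a tester, and a fully tolerant one.

\begin{theorem}[Query Upper Bound]\label{thm:ub}
Let $d\ge1$, $r,k\ge2$ and $\eps\in(0,1/2)$, and let $\mu$ be a known product measure on $[n]^d$ or $\RR^d$. There is a non-adaptive algorithm which, given query access to $f$ with range $[r]$, outputs $\dist_k(f)\pm\eps$ with probability at least $2/3$. The number of queries is
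\[
\left(\frac{dr}{\eps}\log k\right)^{O(d^4r^4/\eps^5)}.
\]
\end{theorem}

One might hope to remove $k$ altogether, as on the line. In Section~\ref{sec:lb} we show that this is impossible, even for Boolean functions on the plane and without tolerance.

\begin{theorem}[Query Lower Bound]\label{thm:lb}
Let $d,r\ge2$ and let $k$ be sufficiently large. Every $\frac1{500}$-tester for $k$-monotonicity of $f\colon[0,1]^d\to[r]$, adaptive or not, makes
\[
\Omega\left(\left(\frac{\log k}{\log\log k}\right)^{1/3}\right)
\]
queries. The same holds on $[n]^d$ for some $n\le3k$.
\end{theorem}

\begin{corollary}[Query Complexity in Fixed Dimension]
For fixed $d,r\ge2$ and fixed $\eps\le1/500$, the query complexity of $\eps$-testing $k$-monotonicity of $f\colon[0,1]^d\to[r]$ is $(\log k)^{\Theta(1)}$. This holds with or without adaptivity, and also for estimating $\dist_k(f)$ within $\eps/3$.
\end{corollary}

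\subsubsection{Sample-Based Testing on Hypergrids}

Our last result, proved in Section~\ref{sec:samples}, answers \cite[Question 1.8]{Bla24} affirmatively. It shows that the queries in Theorem~\ref{thm:ub} cannot be replaced by samples.

\begin{theorem}[Sample Lower Bound]\label{thm:samples}
There is an absolute constant $c>0$ with the following property. Let $n$ be a power of two, $r\ge2$, $\eps\le c$ and $k\le cn\sqrt d$, and suppose that
\[
M:=\min\left\{n,\frac{rk}{\eps\sqrt d}\right\}\ge\frac1c .
\]
Then every sample-based $\eps$-tester for $k$-monotonicity of $f\colon[n]^d\to[r]$ uses at least $(cM)^{d/2}$ samples.
\end{theorem}

Some restriction on $k$ is needed, since every function on $[n]^d$ is $nd$-monotone. Learning gives an upper bound of $\min\{n,drk/\eps\}^{O(d)}\cdot\mathrm{poly}(1/\eps)$ \cite{Bla24}. So for constant $\eps$ and $rk\ge d$, Theorem~\ref{thm:samples} is optimal up to a constant factor in the exponent. Letting $n$ grow gives the bound with $M=rk/(\eps\sqrt d)$ on $[0,1]^d$.

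\subsection{Proof Overviews}

We describe the two query bounds for Boolean functions, treating $d$ and $\eps$ as constants.

\subsubsection{The Query Upper Bound}

A Boolean function is $k$-monotone exactly when it is the parity of a monotone function $H$ with values in $\{0,\dots,k\}$. After passing to a grid of side $O(k)$, write $H=2u+w$ with $w\in\{0,1\}$. Then $u$ and $u+w$ are both monotone, and the distance from $f$ is linear in $w$. We relax $u$ and $w$ to real values. Little is lost, because $\lfloor u+\theta\rfloor+\lfloor u+w+\theta\rfloor$ is monotone, and for uniform $\theta\in[0,1)$ it is odd with probability $w$.

This gives a convex program with $\Theta(k^d)$ variables. An algorithm that passes information between neighboring cells would need about $k$ rounds to cross the grid. Instead we regard the \emph{gradients} of $u$ and $w$ as variables too. The constraints then act on each cell separately, and the only interaction between cells is the linear condition that these variables really are gradients. Three facts make this useful.

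First, the intended solution has $L_2$ norm $O(1)$. Second, constant accuracy in $L_2$ is enough. Adding to $u$ a linear function of small slope costs only $\eps k$ alternations, and it repairs the violated constraints outside a small set. Together these show that a constant number of steps of projected gradient descent suffices. Third, the projection onto gradients is a discrete singular integral. Each of its rows has $\ell_1$ norm $O(\log k)$, with a constant contribution from each scale. So one entry of an iterate can be estimated from $\mathrm{polylog}(k)$ random entries of the previous iterate, and the recursion has constant depth.

\subsubsection{The Query Lower Bound}

Our hard functions consist of thin vertical bars whose local density $\alpha$ varies over the square. We build $\alpha$ as a martingale over $J\approx\log k/\log\log k$ scales. At each scale, every square is cut into stripes, and $\alpha$ moves up or down by about $J^{-1/2}$ on alternate stripes.

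In $\Dyes$ the stripes are vertical. A monotone path must cross the dense and the sparse stripes alike, so it gains nothing from them. In $\Dno$ they are horizontal. Now a path can do more of its rightward travel in the dense stripes, and the gains from all scales add up to a constant. We prove this by testing a competing function $H$ against $\alpha$ itself. On the other hand, $q$ queries separate from one another at fewer than $q$ scales. At each of these scales the orientation of the stripes has only a second-order effect on the answers.

\subsection{Discussion and Open Questions}

Our query bounds concern the dependence on $k$. The exponent in Theorem~\ref{thm:ub} is polynomial in $d$, so the theorem improves on learning only when $k$ is large compared with $d$. It gives nothing new on the hypercube. We have not tried to optimize this exponent or the running time, and the powers of $\log k$ in our two bounds do not match.

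\begin{question}
Is there an absolute constant $C$ such that $O_{d,r,\eps}(\log^Ck)$ queries suffice? Can one test Boolean functions on $\RR^d$ with $(d\log k)^{O_\eps(\sqrt d)}$ queries?
\end{question}

\subsection{Related Work}\label{sec:related}

\paragraph{Query-based $k$-monotonicity testing:} The problem was introduced by \cite{CGGKW19}. For Boolean functions they gave a tester with $\widetilde O(1/\eps^7)$ queries on the line, a tester with $O(1/\eps)$ queries for $k=d=2$, and a tolerant tester with $\widetilde O(\eps^{-2}(5kd/\eps)^d)$ queries in general. They showed that one-sided error needs $\Omega(k/\eps)$ queries already on the line, so two-sided error is necessary in Theorem~\ref{thm:ub}. They also asked how far the link between the line and surface area testing \cite{KNOW14,Nee14} extends to higher dimensions. Surface area can be tested with a number of queries independent of the area, and Theorem~\ref{thm:lb} shows that the analogous statement for $k$-monotonicity is false. On the hypercube, \cite{GKW19} proved a $2^{\Omega(\sqrt d)}$ lower bound for non-adaptive one-sided testing of $2$-monotonicity.

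\paragraph{Sample-based testing and learning:} Bounds for learning $k$-monotone functions were given by \cite{BCOST15} on the hypercube, and by \cite{CGGKW19,HY22,Bla24} on hypergrids and product spaces. The lower bound of \cite{Bla24} compares functions that are constant on many incomparable regions with functions that are random on those regions, and cycles through the range to use up $k(r-1)$ layers. Theorem~\ref{thm:samples} follows the same plan, with the blocks of a coarse grid as the regions.

\paragraph{Techniques:} Passing to a coarse grid is standard \cite{CGGKW19,HY22}. Convex relaxation through level sets is used in computer vision for ordered and for cyclic labels \cite{Ish03,CS13}. Alternating a pointwise map with the projection onto gradients is the Moulinec--Suquet scheme from numerical homogenization \cite{MS98}, and multiscale preconditioning for flow problems appears in \cite{She17}. Simulating a few rounds of an iterative algorithm at a random location goes back to \cite{PR07}. Our repair step is a one-sided form of Lipschitz truncation, and it uses the dimension reduction theorem of \cite{CDJS17}. The nested stripes in Section~\ref{sec:lb} are modeled on laminates in the theory of composites \cite{Mil02}.

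\section{Preliminaries on $k$-Monotonicity}

Let $P=2(r-1)$, and let $\zeta_r(h)\in[r]$ be the distance from the integer $h$ to the nearest multiple of $P$. We omit the subscript when it is clear. Note that $\zeta_2(h)=h\bmod2$. For $r=2$ the next lemma is well known \cite{BCOST15}.

\begin{lemma}[Folding]\label{lem:fold}
A function $f$ from a poset to $[r]$ is $k$-monotone if and only if $f=\zeta\circ H$ for a monotone function $H$ with values in $\{0,\dots,k(r-1)\}$.
\end{lemma}

\begin{proof}
Call the set of integers in $[(m-1)(r-1),m(r-1)]$ the $m$th \emph{run}. On each run $\zeta$ takes every value in $[r]$. It increases on odd runs and decreases on even runs.

Suppose $f=\zeta\circ H$ and $x_1\prec\cdots\prec x_{k+1}$ is alternating. The values $H(x_m)\le H(x_{m+1})$ cannot both lie in run $m$. By induction $H(x_{m+1})>m(r-1)$, which is impossible for $m=k$.

Conversely, let $f$ be $k$-monotone. Given a chain $y_1\prec\cdots\prec y_s$, put $h_0=0$, and let $h_i$ be the least integer at least $h_{i-1}$ with $\zeta(h_i)=f(y_i)$. Then $h_1$ lies in the first run, and each step advances by at most one run. Suppose $h_s>k(r-1)$. For $1\le m\le k$ let $a_m$ be the last index with $h_{a_m}\le m(r-1)$, and put $a_{k+1}=a_k+1$. If $m$ is odd, then $f(y_{a_m+1})<f(y_{a_m})$, since otherwise the sequence would have stayed in run $m$. Also $f(y_{a_{m+1}})\le f(y_{a_m+1})$, since both indices belong to run $m+1$. For even $m$ the inequalities are reversed. So $y_{a_1},\dots,y_{a_{k+1}}$ is alternating, a contradiction.

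Let $H(x)$ be the largest $h_s$ over chains ending at $x$. Then $\zeta(H(x))=f(x)$, and appending a point to a chain shows that $H$ is monotone.
\end{proof}

We use two consequences. A $k$-monotone sequence with values in $[r]$ changes value at most $k(r-1)$ times. Also, if $g$ is $k$-monotone and $\phi$ is order-preserving, then $g\circ\phi$ is $k$-monotone. The second fact lets us work on the unit cube.

\begin{claim}\label{clm:cube}
Let $\mu$ be a product measure on $[n]^d$ or $\RR^d$, and let $\phi$ apply the quantile function of each marginal to the corresponding coordinate. Then $\dist_k(f\circ\phi)$ under the uniform measure on $[0,1]^d$ equals $\dist_k(f)$ under $\mu$.
\end{claim}

\begin{proof}
The map $\phi$ is order-preserving and carries the uniform measure to $\mu$, which gives $\dist_k(f\circ\phi)\le\dist_k(f)$. For the converse, let $F_i$ be the $i$th marginal distribution function, choose $\xi$ uniformly in $[0,1]^d$, and set $\psi(x)_i=(1-\xi_i)F_i(x_i^-)+\xi_iF_i(x_i)$. For each $\xi$ the map $\psi$ is order-preserving. If $x\sim\mu$, then $\psi(x)$ is uniform and $\phi(\psi(x))=x$ almost surely. Hence for every $k$-monotone $g$ on the cube, $g\circ\psi$ is $k$-monotone and $\E_\xi\dist(f,g\circ\psi)=\dist(f\circ\phi,g)$.
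\end{proof}

Finally, we need the following dimension reduction theorem, which we state for monotonicity under the uniform measure.

\begin{theorem}[Chakrabarty-Dixit-Jha-Seshadhri \cite{CDJS17}]\label{thm:cdjs}
Let $V\colon[N]^d\to\RR$. Let $\delta_i$ be the average, over lines parallel to the $i$th axis, of the relative Hamming distance from monotonicity of the restriction of $V$ to the line. Then the relative Hamming distance of $V$ from monotonicity is at most $4\sum_i\delta_i$.
\end{theorem}

\section{Upper Bound for Query-Based Testers}\label{sec:ub}

In this section we prove Theorem~\ref{thm:ub}. By Claim~\ref{clm:cube} we may assume that $f\colon[0,1]^d\to[r]$ and that the measure is uniform. We obtain error $O(\eps)$, which suffices after rescaling $\eps$.

\subsection{Reduction to a Hypergrid}

Let $N=\lceil dkr/\eps\rceil$ and $X=[N]^d$. Each $x\in X$ names the cell $Q_x=\prod_i[x_i/N,(x_i+1)/N)$. The notation $\E_x$ means the average over $X$. For $a\in[P]$ and $S\colon X\to\ZZ$, define
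\[
\rho_a(x)=\pr_{y\in Q_x}[f(y)\ne\zeta(a)],\qquad \err(S)=\E_x\big[\rho_{S(x)\bmod P}(x)\big].
\]
If $S$ is monotone with values in $\{0,\dots,k(r-1)\}$, then the function equal to $\zeta(S(x))$ on each $Q_x$ is $k$-monotone. So in that case $\dist_k(f)\le\err(S)$.

For $v\colon X\to\RR$ let $\partial_iv(x)=v(x+e_i)-v(x)$ if $x_i<N-1$, and let $\partial_iv(x)=0$ otherwise.

\begin{lemma}[Gridding]\label{lem:grid}
There is a function $S\colon X\to\{0,\dots,k(r-1)\}$ such that $\partial_iS(x)\in\{0,1\}$ for all $i$ and $x$, and $\err(S)\le\dist_k(f)+2\eps$.
\end{lemma}

\begin{proof}
Let $g=\zeta\circ H$ be $k$-monotone, with $H$ as in Lemma~\ref{lem:fold}, and put $L=k(r-1)$. Let $h(x)=H(x/N)$ for $x\in\{0,\dots,N\}^d$, and let $h(x)=0$ if some coordinate of $x$ is negative. With $\one=(1,\dots,1)$ and $t$ ranging over integers, define
\[
S(x)=\min_{t\ge0}\big(h(x-t\one)+t\big).
\]
This function is monotone and takes values in $\{0,\dots,L\}$. Since $x+e_i-(t+1)\one\preceq x-t\one$, we have $S(x+e_i)\le S(x)+1$.

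The grid $X$ is covered by at most $dN^{d-1}$ diagonals in direction $\one$. If $S(x)<h(x)$ then $S(x)=S(x-\one)+1$, so this happens at most $L$ times on a diagonal. Likewise $h(x)<h(x+\one)$ at most $L$ times on a diagonal. For every other $x$, the function $H$ equals $S(x)$ throughout $Q_x$. Thus $\err(S)\le\dist(f,g)+2Ld/N\le\dist(f,g)+2\eps$. There are finitely many possible $S$, so we may take the infimum over $g$.
\end{proof}

If $k<1/\eps$, then $N\le2dr/\eps^2$. We can then estimate every $\rho_a(x)$ within $\eps$ and minimize the estimated error over all monotone $S$ with values in $\{0,\dots,k(r-1)\}$. This takes $(dr/\eps)^{O(d)}$ non-adaptive queries. From now on we assume $k\ge1/\eps$.

\subsection{The Convex Program}

We work with vector fields $z\colon X\to\RR^{P(d+1)}$ and the norm $\|z\|^2=\E_x|z(x)|^2$, where $|\cdot|$ is the Euclidean norm. For $0<a\le1$ let $D_av=(av,\partial_1v,\dots,\partial_dv)$. The first ingredient is the linear subspace
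\[
\cW=\big\{(D_{1/k}u,\,D_1w_1,\,\dots,\,D_1w_{P-1})\ :\ u,w_1,\dots,w_{P-1}\colon X\to\RR\big\}.
\]
The second is the closed convex set $\cK\subset\RR^{P(d+1)}$ of all vectors $(a_0,b_0,\dots,a_{P-1},b_{P-1})$, with $a_j\in\RR$ and $b_j\in\RR^d$, such that
\[
0\le a_0\le\tfrac12,\qquad 1\ge a_1\ge\cdots\ge a_{P-1}\ge0,\qquad b_0\ge0,\qquad b_0+b_j\ge0\quad(1\le j<P).
\]
Inequalities between vectors are coordinatewise. Let $\proj$ be the nearest-point map onto $\cK$, and let $\dK$ be the distance to $\cK$. Note that $0\in\cK$.

For $w\in\RR^{P-1}$ put
\[
\ell_x(w)=\rho_0(x)+\sum_{j=1}^{P-1}\big(\rho_j(x)-\rho_{j-1}(x)\big)w_j .
\]
If $A$ is a random element of $[P]$ and $w_j=\pr[A\ge j]$, then $\ell_x(w)=\E[\rho_A(x)]$. Let $c(x)\in\RR^{P(d+1)}$ have $\rho_j(x)-\rho_{j-1}(x)$ in position $a_j$ for each $j\ge1$, and zeros elsewhere. Our objective is
\begin{equation}\label{eq:psi}
\Psi(z)=\E_x\Big[\rho_0(x)+\langle c(x),z(x)\rangle+\frac\beta2\,\dK(z(x))^2\Big],\qquad\text{where }\ \lambda=\frac{\eps k}{dN},\quad\beta=\frac{20P}{\lambda^2}.
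\end{equation}
For $z\in\cW$, the first two terms sum to $\ell_x(w(x))$. Observe that $\eps^2/(2d^2r)\le\lambda\le\eps$, so $\beta$ is bounded independently of $k$.

The next two lemmas show that minimizing $\Psi$ over $\cW$ approximates $\dist_k(f)$.

\begin{lemma}\label{lem:complete}
There is $z^*\in\cW$ with $\|z^*\|^2\le2P$ and $\Psi(z^*)\le\dist_k(f)+2\eps$.
\end{lemma}

\begin{proof}
Take $S$ from Lemma~\ref{lem:grid}. Put $u=\lfloor S/P\rfloor\in[0,k/2]$, and let $w_j$ be the indicator of $S\bmod P\ge j$. Let $z^*\in\cW$ be the corresponding field. The functions $u$ and $u+w_j=\lfloor(S+P-j)/P\rfloor$ are monotone. So $z^*(x)\in\cK$ for all $x$, and $\Psi(z^*)=\err(S)$.

Each of $\partial_iu$ and $\partial_iw_j$ lies in $\{0,\pm1\}$ and vanishes where $\partial_iS=0$. Telescoping along lines gives $\sum_i\E_x\partial_iS\le dk(r-1)/N\le1$. Therefore $\|z^*\|^2\le\frac14+(P-1)+P$.
\end{proof}

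\begin{lemma}\label{lem:sound}
Every $z\in\cW$ satisfies $\dist_k(f)\le\Psi(z)+14\eps$.
\end{lemma}

We prove Lemma~\ref{lem:sound} in Section~\ref{sec:round}. To minimize $\Psi$ locally we need one fact about the orthogonal projection $\Pi$ onto $\cW$. Write $(\Pi z)(x)=\sum_{y\in X}\Pi(x,y)z(y)$, and let $|\Pi(x,y)|$ be the operator norm of the matrix $\Pi(x,y)$. Since $\Pi$ is symmetric, $|\Pi(x,y)|=|\Pi(y,x)|$.

\begin{lemma}\label{lem:kernel}
There is $B=O(d^2\log k)$, with $B\ge1$, such that $\sum_y|\Pi(x,y)|\le B$ for every $x\in X$.
\end{lemma}

We prove Lemma~\ref{lem:kernel} in Section~\ref{sec:kernel}.

\subsection{Repairing and Rounding a Solution: Proof of Lemma~\ref{lem:sound}}\label{sec:round}

Let $z\in\cW$ correspond to $u,w_1,\dots,w_{P-1}$. Put $w_0=0$ and $\Delta^2=\E_x\dK(z(x))^2$. For $j\in[P]$ define
\[
v_j=u+w_j,\qquad V_j(x)=v_j(x)+\lambda\sum_ix_i+\eps k .
\]
We write $t_-=\max\{-t,0\}$.

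\begin{claim}\label{clm:good}
There is a set $G\subseteq X$ with $\pr_x[x\notin G]\le9P\Delta^2/\lambda^2$ on which every $V_j$ is monotone and $0\le V_0\le k/2+3\eps k$.
\end{claim}

\begin{proof}
Consider first a sequence $v\colon[N]\to\RR$, and let $V(t)=v(t)+\lambda t$. Take the smallest $s$ for which some $s'>s$ has $V(s')<V(s)$. Delete $s,\dots,s'-1$, and repeat from $s'$. The function $V$ is monotone on the points that remain. Each deleted block satisfies $\lambda(s'-s)<\sum_{s\le t<s'}(\partial v(t))_-$. By Cauchy--Schwarz,
\[
s'-s\le\lambda^{-2}\sum_{s\le t<s'}(\partial v(t))_-^2 .
\]
So at most $\lambda^{-2}\sum_t(\partial v(t))_-^2$ points are deleted in total.

The definition of $\cK$ gives $\sum_i(\partial_iv_j(x))_-^2\le2\dK(z(x))^2$. Apply the previous paragraph to each axis-parallel line, and then apply Theorem~\ref{thm:cdjs}. This shows that each $V_j$ is monotone outside a set of measure at most $8\Delta^2/\lambda^2$. Remove these $P$ sets. Also remove the points with $\dK(z(x))>\eps$, which have measure at most $\Delta^2/\eps^2\le\Delta^2/\lambda^2$. At every remaining point $-\eps k\le u\le k/2+\eps k$. The bound on $V_0$ follows since $0\le\lambda\sum_ix_i\le\eps k$.
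\end{proof}

We now round. Let $\tilde w_j$ be $w_j$ truncated to $[0,1]$. Then $V_0+\tilde w_j$ is the median of $V_0$, $V_j$ and $V_0+1$, so it is monotone on $G$. For uniform $\theta\in[0,1)$, define on $G$
\[
H_\theta=\sum_{j=0}^{P-1}\lfloor V_0+\tilde w_j+\theta\rfloor .
\]
Extend $H_\theta$ to $X$ by taking the maximum over the points of $G$ below, with value $0$ if there are none. The result is monotone, with values in $\{0,\dots,m'P\}$ for $m'=\lceil k/2+3\eps k+2\rceil$.

Fix $x\in G$. The fractional part $\tau$ of $V_0(x)+\theta$ is uniform, and $H_\theta(x)\bmod P$ is the number of $j\ge1$ with $\tau+\tilde w_j(x)\ge1$. So $\pr[H_\theta(x)\bmod P\ge j]=\hat w_j(x)$, where $\hat w$ is $(\tilde w_1,\dots,\tilde w_{P-1})$ sorted in decreasing order. Truncating and sorting do not increase $\ell_1$ distances, and they fix every vector with $1\ge a_1\ge\cdots\ge a_{P-1}\ge0$. Hence $\|\hat w(x)-w(x)\|_1\le2\sqrt P\,\dK(z(x))$ for every $x\in X$. The coefficients of $\ell_x$ lie in $[-1,1]$, and $\ell_x(\hat w(x))\ge0$. Therefore
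\[
\E_\theta\err(H_\theta)\le\E_x\ell_x(\hat w(x))+\pr_x[x\notin G]\le\E_x\ell_x(w(x))+2\sqrt P\,\Delta+\frac{9P\Delta^2}{\lambda^2}\le\Psi(z)+\eps .
\]
The last step uses $2\sqrt P\Delta\le\eps+P\Delta^2/\eps\le\eps+P\Delta^2/\lambda^2$. Fix $H=H_\theta$ with $\err(H)\le\Psi(z)+\eps$.

It remains to shrink the range of $H$. Let $m=\lfloor k/2\rfloor$. Among the $m'$ disjoint events $iP<H<(i+1)P$, for $i\in[m']$, let $I$ index the $m'-m$ least likely. Their total probability is at most $(m'-m)/m'\le6\eps+7/k\le13\eps$. Put
\[
S=H-\sum_{i\in I}\min\{P,\max\{H-iP,0\}\}.
\]
This is a non-decreasing function of $H$, with values between $0$ and $mP\le k(r-1)$. It is congruent to $H$ modulo $P$ outside the chosen events. Thus $\dist_k(f)\le\err(S)\le\Psi(z)+14\eps$. \qed

\subsection{The Projection has Small Row Sums: Proof of Lemma~\ref{lem:kernel}}\label{sec:kernel}

For a matrix $A$, let $\|A\|_*$ be the largest $\ell_1$ norm of a row or a column. This norm is submultiplicative and invariant under transposition. Let $\cL=\sum_i\partial_i^\top\partial_i$ be the Laplacian of the grid. The matrix $e^{-t\cL}$ is doubly stochastic.

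\begin{claim}\label{clm:heat}
For all $i$ and all $t>0$, we have $\|\partial_ie^{-t\cL}\|_*\le4\min\{1,t^{-1/2}\}$.
\end{claim}

\begin{proof}
The matrix $e^{-t\cL}$ is a tensor product of doubly stochastic one-dimensional kernels $h_t$, so it suffices to treat $d=1$. Let $\varphi_t$ be the law of the difference of two independent Poisson variables of mean $t$. Let $\pi\colon\ZZ\to[N]$ have period $2N$, with $\pi(j)=\pi(-1-j)=j$ for $j\in[N]$. The map $\pi$ sends the continuous-time walk on $\ZZ$ to the walk on the path, so
\[
h_t(x,y)=\sum_{j\in\pi^{-1}(y)}\varphi_t(j-x).
\]
Put $\tau_t=\sum_j|\varphi_t(j)-\varphi_t(j-1)|\le2$. Each row of $\partial h_t$ has $\ell_1$ norm at most $\tau_t$. Each column has $\ell_1$ norm at most $2\tau_t$, because $\pi^{-1}(y)$ consists of two residue classes modulo $2N$.

The Poisson law $p$ of mean $t$ satisfies $p(j-1)=p(j)j/t$. Convolution does not increase $\ell_1$ norms, so $\tau_t\le\sum_jp(j)|1-j/t|\le t^{-1/2}$.
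\end{proof}

The projection $\Pi$ is block diagonal. Its blocks are $\Pi_{1/k}$ and $P-1$ copies of $\Pi_1$, where
\[
\Pi_a=D_a(a^2I+\cL)^{-1}D_a^\top=2\int_0^\infty e^{-2a^2t}\,\big(D_ae^{-t\cL}\big)\big(D_ae^{-t\cL}\big)^\top\,dt .
\]
View $\Pi_a$ as a $(d+1)\times(d+1)$ array of $X\times X$ matrices. By Claim~\ref{clm:heat}, the sum of their $\|\cdot\|_*$ norms is at most
\[
2\int_0^\infty e^{-2a^2t}\big(a+4d\min\{1,t^{-1/2}\}\big)^2\,dt=O\big(d^2\log(2/a)\big).
\]
Finally, $|\Pi(x,y)|$ is at most the sum of the absolute values of the entries of $\Pi_{1/k}(x,y)$ and $\Pi_1(x,y)$. Summing over $y$ proves the lemma. \qed

\subsection{Putting it Together: Proof of Theorem~\ref{thm:ub}}

The function $\Psi$ is convex, and its gradient $c+\beta(z-\proj z)$ is $\beta$-Lipschitz. Here $\proj$ acts at each $x$ separately. Gradient descent on $\cW$ with step size $1/\beta$ is the iteration
\[
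z_0=0,\qquad z_{t+1}=\Pi\big(\proj z_t-c/\beta\big).
\]
Smoothness and convexity give the standard inequality
\[
\Psi(z_{t+1})\le\Psi(z)+\tfrac\beta2\big(\|z_t-z\|^2-\|z_{t+1}-z\|^2\big)\qquad\text{for all }z\in\cW .
\]
Taking $z=z_t$ shows that $\Psi(z_t)$ is non-increasing. Taking $z=z^*$ and summing gives $\Psi(z_T)\le\Psi(z^*)+\beta P/T$. Set
\[
T=\lceil\beta P/\eps\rceil=O(d^4r^4/\eps^5).
\]
By Lemmas~\ref{lem:complete} and~\ref{lem:sound},
\begin{equation}\label{eq:value}
\dist_k(f)-14\eps\le\Psi(z_T)\le\dist_k(f)+3\eps .
\end{equation}
Since $0\in\cK$ and $|c(x)|\le\sqrt P\le\beta$, we also have $\|z_t\|\le t$.

It remains to estimate $\Psi(z_T)$. One query at a uniform point of $Q_x$ gives unbiased $\{0,1\}$-valued estimates of all the $\rho_a(x)$. In particular it gives unbiased estimates $\hat\rho_0(x)$ and $\hat c(x)$, with $|\hat c(x)|\le\sqrt P$. Let $\delta=\eps/(3\beta T)$ and $s=\lceil4B^2T^4/\delta^2\rceil$. Every query and every call below uses fresh randomness.

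\begin{framed}
\noindent\textbf{Procedure $\Eval(t,x)$.} If $t=0$, return $0$. Otherwise return the average of $s$ independent trials. A trial picks each $y\in X$ with probability $|\Pi(x,y)|/B$, and has value $0$ with the remaining probability. If it picks $y$, its value is
\[
B\,\frac{\Pi(x,y)}{|\Pi(x,y)|}\Big(\proj\Eval(t-1,y)-\hat c(y)/\beta\Big).
\]
\noindent\textbf{Main algorithm.} Pick $x\in X$ uniformly, let $Z=\Eval(T,x)$, and compute
\[
R=\hat\rho_0(x)+\langle\hat c(x),Z\rangle+\tfrac\beta2\dK(Z)^2 .
\]
Output the average of $\lceil27\beta^2(2B)^{4T}/\eps^2\rceil$ independent copies of $R$.
\end{framed}

\begin{claim}\label{clm:mse}
Let $\sigma_t^2=\E_x\E|\Eval(t,x)-z_t(x)|^2$. Then $\sigma_t\le t\delta/T$ for all $t\le T$.
\end{claim}

\begin{proof}
We have $\sigma_0=0$. Suppose the claim holds for some $t<T$, and put $Y(y)=\proj\Eval(t,y)-\hat c(y)/\beta$. The mean of $\Eval(t+1,\cdot)$ is $\Pi(\E Y)$. Both $\Pi$ and $\proj$ are non-expansive, so this mean is within $\sigma_t$ of $z_{t+1}$ in the norm $\|\cdot\|$.

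A single trial at $x$ has second moment at most $B\sum_y|\Pi(x,y)|\,\E|Y(y)|^2$. By Lemma~\ref{lem:kernel} and symmetry, the average of this over $x$ is at most
\[
B^2\,\E_y\E|Y(y)|^2\le B^2(\|z_t\|+\sigma_t+1)^2\le4B^2T^2 .
\]
Therefore $\sigma_{t+1}\le\sigma_t+2BT/\sqrt s\le\sigma_t+\delta/T$.
\end{proof}

The function $\dK$ is $1$-Lipschitz and vanishes at $0$. So Claim~\ref{clm:mse} and Cauchy--Schwarz give
\[
|\E R-\Psi(z_T)|\le\sqrt P\,\delta+\tfrac\beta2\,\delta(2T+\delta)\le3\beta T\delta=\eps .
\]
By induction $|\Eval(t,x)|\le(2B)^t$ always, so $|R|\le3\beta(2B)^{2T}$. By Chebyshev's inequality, the output is within $\eps$ of $\E R$ with probability at least $2/3$. In that case \eqref{eq:value} shows that it is within $16\eps$ of $\dist_k(f)$.

The locations of the queries depend on $\Pi$ and on the algorithm's coins, but not on $f$. So the algorithm is non-adaptive. A call to $\Eval(T,\cdot)$ makes at most $(2s)^T$ queries, and $s$, $\beta$ and $B$ are all polynomial in $T\log k$. The total number of queries is $(T\log k)^{O(T)}$. \qed

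\section{Lower Bound for Query-Based Testers}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb}. It suffices to treat $d=r=2$. For larger $d$, let the hard functions ignore the extra coordinates. They stay far from $k$-monotone because every two-dimensional slice is far. For larger $r$, note that if $g$ is $k$-monotone then so is $\min\{g,1\}$, and the latter is at least as close to any Boolean function.

\subsection{The Distributions $\Dyes$ and $\Dno$}

All asymptotics in this section are as $k\to\infty$. Set
\[
W=2\lceil\log k\rceil,\qquad J=\lfloor\log_Wk\rfloor-4,\qquad\eta=J^{-1/2},\qquad V=\lfloor0.999\,k/W^J\rfloor,\qquad K=VW^J .
\]
Then $V\ge W^4/2$, $K=(0.999-o(1))k$, and $J=\Theta(\log k/\log\log k)$. A \emph{level-$j$ square} is one of the $W^{2j}$ half-open squares of side $W^{-j}$ that tile $[0,1)^2$.

For each $1\le j\le J$, cut every level-$(j-1)$ square into $W$ equal stripes. The stripes are \emph{vertical in $\Dyes$} and \emph{horizontal in $\Dno$}, and this is the only difference between the two distributions. Group the stripes of each square into consecutive pairs. Independently for each pair, assign the signs $(+1,-1)$ or $(-1,+1)$ with equal probability. This defines $\xi_j\colon[0,1)^2\to\{\pm1\}$, which is constant on level-$j$ squares. For $0\le j\le J$ let
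\[
\theta_j=\eta(\xi_1+\cdots+\xi_j),\qquad\alpha_j=\frac12+\frac{\sin\theta_j}{8\cos^j\eta}.
\]
Since $\cos^J\eta\ge(1-\frac1{2J})^J\ge\frac12$, we have $\frac14\le\alpha_j\le\frac34$. The addition formula gives
\begin{equation}\label{eq:inc}
\alpha_j-\alpha_{j-1}=\gamma_j\xi_j,\qquad\text{where}\quad\gamma_j=\frac{\sin\eta\,\cos\theta_{j-1}}{8\cos^j\eta}.
\end{equation}
Here $\gamma_j$ is constant on level-$(j-1)$ squares, and $|\gamma_j|\le\eta$.

For every outcome of the signs, the values $\xi_1,\dots,\xi_J$ at a uniformly random point are independent and unbiased. Using $\cos2\eta\le e^{-2\eta^2}$, we obtain
\begin{equation}\label{eq:var}
\int\alpha_J^2=\frac14+\frac{1-\cos^J(2\eta)}{128\cos^{2J}\eta}\ge\frac14+\frac{1-e^{-2}}{128}\ge\frac14+\frac1{150}.
\end{equation}

Finally, cut each level-$J$ square $Q$ into $V$ vertical \emph{slots} of width $1/K$. Make each slot \emph{active} independently with probability $\alpha_J(Q)$. Let $f=1$ on the middle vertical third of every active slot, and $f=0$ elsewhere. This function is constant on the cells of a grid of side $n=3K\le3k$. So by Claim~\ref{clm:cube}, our bound also applies to $[n]^2$.

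Call the outcome \emph{regular} if, in every level-$J$ square $Q$ and for every $m$, each set of $m$ consecutive slots contains $m\alpha_J(Q)\pm V/W$ active slots. By Hoeffding's inequality and a union bound, this fails with probability at most $2K^2e^{-2V/W^2}\le2k^2e^{-W^2}=o(1)$.

\begin{lemma}\label{lem:yes}
Every regular outcome of $\Dyes$ gives a $k$-monotone function.
\end{lemma}

\begin{lemma}\label{lem:no}
Every regular outcome of $\Dno$ gives a function with $\dist_k(f)\ge1/500$.
\end{lemma}

\begin{lemma}\label{lem:tv}
A deterministic adaptive algorithm making $q\le\sqrt J$ queries distinguishes $\Dyes$ from $\Dno$ with advantage at most $2q^3/J$.
\end{lemma}

By the first two lemmas, a tester has advantage at least $1/3-o(1)$. Fixing its coins and applying the third gives $q=\Omega(J^{1/3})$, which is Theorem~\ref{thm:lb}.

\subsection{Functions Drawn from $\Dyes$ are $k$-Monotone: Proof of Lemma~\ref{lem:yes}}

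An alternating chain of $k+1$ points has more than $k/2$ points with $f=1$. These lie in distinct active slots, because the middle third of a slot is a rectangle. Join the points of the chain by a monotone staircase path $\Gamma$. It suffices to show that $\Gamma$ meets at most $(1/2+o(1))K$ active slots.

The path meets at most $2W^j$ level-$j$ squares, each in a connected piece. Inside a level-$(j-1)$ square, $\xi_j$ depends only on the first coordinate $x_1$. Its integral over any interval is at most $2W^{-j}$ in absolute value. By \eqref{eq:inc},
\[
\int_\Gamma\alpha_J\,dx_1\le\frac12+\sum_{j=1}^J2W^{j-1}\cdot2\eta W^{-j}=\frac12+\frac{4\sqrt J}{W}=\frac12+o(1).
\]
Suppose $\Gamma$ covers horizontal distance $\ell$ inside a level-$J$ square $Q$. Then it meets at most $K\ell+2$ consecutive slots there. By regularity, at most $K\ell\,\alpha_J(Q)+2+V/W$ of these are active. Summing over $Q$, the number of active slots met is at most
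\[
K\int_\Gamma\alpha_J\,dx_1+2W^J(2+V/W)\le(1/2+o(1))K . \tag*{\qed}
\]

\subsection{Functions Drawn from $\Dno$ are Far from $k$-Monotone: Proof of Lemma~\ref{lem:no}}

Let $g=H\bmod2$, where $H\colon[0,1]^2\to\{0,\dots,k\}$ is monotone. For $t\in[K]$ and $0\le j\le J$, define
\[
D_t(y)=H\Big(\frac{t+1}K,y\Big)-H\Big(\frac tK,y\Big)\ge0,\qquad S_j=\sum_{t\in[K]}\int_0^1\alpha_j\Big(\frac tK,y\Big)D_t(y)\,dy .
\]
We bound $S_J$ from above and from below.

Telescoping gives $S_0\le k/2$. To bound $S_j-S_{j-1}$, put $w=W^{-j}$. Consider a level-$(j-1)$ square with horizontal range $[a,b)$, and a pair of its stripes. Let $I$ be the vertical range of the lower stripe. The stripes are horizontal, so the sum over $t$ telescopes to $H(b,y)-H(a,y)$ on each of them. They have opposite signs, so by \eqref{eq:inc} the pair contributes at most
\[
\eta\int_I\Big[\big(H(a,y+w)-H(a,y)\big)+\big(H(b,y+w)-H(b,y)\big)\Big]\,dy .
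\]
For every $a$ we have $\int_0^{1-w}(H(a,y+w)-H(a,y))\,dy\le kw$. Summing over the $W^{j-1}$ columns of squares gives $S_j-S_{j-1}\le2\eta k/W$. Hence
\begin{equation}\label{eq:Sup}
S_J\le\frac k2+\frac{2k\sqrt J}{W}=\Big(\frac12+o(1)\Big)k .
\end{equation}

For the lower bound, consider the horizontal section of an active slot in column $t$ at height $y$. Let $m$ be the length of the part of this section on which $f\ne g$. If $m<1/(3K)$, then $g$ agrees with $f$ somewhere in each third. It then takes the values $0,1,0$ in order, so $D_t(y)\ge2$. In all cases $D_t(y)\ge2-6Km$. By regularity and \eqref{eq:var},
\[
S_J\ge2K\Big(\int\alpha_J^2-\frac1W\Big)-6K\dist(f,g)\ge K\Big(\frac12+\frac1{75}-o(1)-6\dist(f,g)\Big).
\]
Comparing this with \eqref{eq:Sup} gives
\[
6\dist(f,g)\ge\frac1{75}-\frac12\Big(\frac1{0.999}-1\Big)-o(1)>\frac6{500}. \tag*{\qed}
\]

\subsection{$\Dyes$ and $\Dno$ are Hard to Distinguish: Proof of Lemma~\ref{lem:tv}}

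We strengthen the oracle so that it reveals whether the slot containing the query is active. We may assume that the algorithm examines $q$ distinct slots. Fix a leaf of its decision tree, with slots $s_1,\dots,s_q$ and answers $b_1,\dots,b_q$. Under either distribution, this leaf has probability
\[
\E\prod_{a=1}^q\pi_{b_a}\big(\theta_J(s_a)\big),\qquad\text{where}\quad\pi_1(\theta)=\frac12+\frac{\sin\theta}{8\cos^J\eta},\quad\pi_0=1-\pi_1 .
\]
Both $\pi_0$ and $\pi_1$ are at least $\frac14$ and are $\frac14$-Lipschitz.

The vectors $(\xi_j(s_a))_{a\le q}$ are independent for different $j$. Call $j$ \emph{splitting} if two of the slots share a level-$(j-1)$ square but not a level-$j$ square. There are at most $q-1$ splitting levels. At any other level, slots in the same level-$(j-1)$ square receive the same unbiased sign, and different squares are independent. So the sign vector has the same law in $\Dyes$ and $\Dno$.

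Now switch the splitting levels from vertical to horizontal, one at a time. When switching level $j$, condition on the signs at all other levels. The $a$th factor then has the form $p_a(1+\kappa_a\xi_j(s_a))$, where $p_a>0$ and $|\kappa_a|\le\eta$. In either orientation each $\xi_j(s_a)$ has mean zero, so the linear terms of the product vanish in expectation. Since $q\eta\le1$,
\[
\Big|\E\prod_a\big(1+\kappa_a\xi_j(s_a)\big)-1\Big|\le e^{q\eta}-1-q\eta\le q^2\eta^2 .
\]
So each switch multiplies the probability of the leaf by at least $(1-q^2\eta^2)/(1+q^2\eta^2)\ge1-2q^2\eta^2$. Every leaf is therefore at least $1-2q^3/J$ times as likely under $\Dno$ as under $\Dyes$. This bounds the total variation distance by $2q^3/J$. \qed

\section{Lower Bound for Sample-Based Testers}\label{sec:samples}

In this section we prove Theorem~\ref{thm:samples}.

\subsection{The Distributions $\Dyes$ and $\Dno$}

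Let $C=1224$. Let $m$ be the largest power of two that is at most $\min\{n/256,\ k(r-1)/(C\eps\sqrt d)\}$. Then $m\ge M/(4C)$, which is at least $2$ when $c$ is small. Partition $[n]^d$ into \emph{blocks} of side $b=n/m\ge256$, indexed by $z\in[m]^d$. The \emph{level} of $z$ is $\sum_iz_i$. For uniform $z$, the level has mean $\nu=d(m-1)/2$ and standard deviation
\[
\sigma=\sqrt{d(m^2-1)/12}\in\big[m\sqrt d/4,\ m\sqrt d/3\big].
\]
The assumptions $k\le cn\sqrt d$ and $\eps\le c$ give $k\le\sigma/2$ when $c$ is small. Let $r'\in\{2,\dots,r\}$ be largest such that $R:=k(r'-1)\le\sigma/2$. If $r'=r$, then $R\ge C\eps m\sqrt d$. Otherwise $R>\sigma/4$. In both cases
\begin{equation}\label{eq:R}
C\eps\sigma\le R\le\sigma/2 .
\end{equation}

For $x$ in a block of level $\lceil\nu\rceil+t$, define
\[
H(x)=\begin{cases}0&\text{if }t<0,\\ t+\chi(x)&\text{if }0\le t<R,\\ R&\text{if }t\ge R,\end{cases}\qquad\text{and}\qquad f=\zeta_{r'}\circ H .
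\]
In $\Dyes$, the function $\chi$ is constant on each block, with an independent uniform bit for each block. In $\Dno$, it is an independent uniform bit at each point.

Comparable points in different blocks lie on different levels. So under $\Dyes$ the function $H$ is monotone, and $f$ is $k$-monotone by Lemma~\ref{lem:fold}.

\begin{lemma}\label{lem:far}
For $f\sim\Dno$, we have $\dist_k(f)\ge\eps$ with probability at least $14/15$.
\end{lemma}

Given the lemma, a tester distinguishes the two distributions with advantage at least $4/15$. If its $s$ samples fall in distinct blocks, their labels have the same law in both cases. Hence $s^2/(2m^d)\ge4/15$, and so $s\ge(m/4)^{d/2}\ge(M/(16C))^{d/2}$. This proves Theorem~\ref{thm:samples}.

\subsection{Functions Drawn from $\Dno$ are Far from $k$-Monotone: Proof of Lemma~\ref{lem:far}}

\begin{claim}\label{clm:paths}
There are at least $m^d/(72\sigma)$ disjoint paths $z_0\prec\cdots\prec z_{R-1}$ in $[m]^d$ with $z_t$ on level $\lceil\nu\rceil+t$.
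\end{claim}

\begin{proof}
The grid $[m]^d$ can be partitioned into chains that skip no level and are symmetric about level $\nu$ \cite{BTK51}. In particular, the sizes of the levels do not increase as we move away from $\nu$.

The level of a uniform $z$ has fourth central moment at most $3\sigma^4$. By the Paley--Zygmund and Chebyshev inequalities, its distance from $\nu$ lies in $[\sigma/2,4\sigma]$ with probability at least $\frac3{16}-\frac1{16}=\frac18$. At most $9\sigma$ levels are at such a distance. So every level within $\sigma/2$ of $\nu$ has at least $m^d/(72\sigma)$ elements. By \eqref{eq:R}, this includes level $\lceil\nu\rceil+R-1$. The symmetric chains through this level contain the required paths.
\end{proof}

Let $\Lambda\ge m^d/(72\sigma)$ be the number of paths. We refine each of them into a random chain in $[n]^d$. Write $z_{t+1}=z_t+e_{i_t}$, and choose $i_{R-1}$ arbitrarily. Start at a uniform offset $o_0\in[b]^d$ in block $z_0$. In block $z_t$, walk from offset $o_t$ in direction $i_t$ to the end of the block. Then obtain $o_{t+1}$ from $o_t$ by resampling coordinate $i_t$ uniformly, and continue in block $z_{t+1}$.

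The points visited form a chain, and every $o_t$ is uniform. So each point is visited with probability at most $b^{1-d}$, and the walk takes $(b-1)/2$ steps inside each block on average.

For a fixed $f$, let $Y$ be the expected number of steps inside blocks at which $f$ changes value, summed over the paths. Then $Y$ is a sum, over grid edges, of indicators that $f$ changes along the edge, with weights in $[0,1]$. The edges involved form disjoint lines, and $\zeta_{r'}(t)\ne\zeta_{r'}(t+1)$. So under $\Dno$ the indicators are independent uniform bits. It follows that $\E Y=\Lambda R(b-1)/4$ and $\operatorname{Var}Y\le\E Y$. By Chebyshev's inequality, $Y\ge\Lambda R(b-1)/8$ except with probability $16/(b-1)<1/15$. Assume that this holds.

Let $g$ be any $k$-monotone function. On each chain, delete the points where $f\ne g$. What remains is a $k$-monotone sequence with values in $[r']$, so it changes value at most $R$ times. Each deletion removes at most two changes. Averaging over the chains and summing over the paths gives
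\[
2b^{1-d}\cdot n^d\dist(f,g)\ge Y-\Lambda R .
\]
Since $n=mb$ and $b\ge256$, we conclude from \eqref{eq:R} that
\[
\dist(f,g)\ge\frac{\Lambda R}{m^d}\cdot\frac{b-9}{16b}\ge\frac{R}{72\cdot17\,\sigma}\ge\eps . \tag*{\qed}
\]

\end{document}
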